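\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pn}[1]{[\![#1]\!]}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lb}{\mathbf{L}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
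\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of analytic well-posedness for the Triple Deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer and Vicol showed that the unsteady Triple Deck system is locally well-posed for tangentially
analytic data, although its pressure term seems to cost two tangential derivatives. We give a short
and self-contained proof of their theorem, including the construction of the solution and its
uniqueness. We extend the displacement into the half space by the Stokes layer which oscillates at the
Benjamin-Ono frequency, and the second order terms then cancel identically. One choice of weight
reduces the nonlinear analysis to the algebra property of analytic Sobolev spaces, and the solution is
the limit of the Picard iterates.
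\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a trailing edge or a point of separation, a viscous boundary layer acts back on the outer flow,
and its pressure can no longer be prescribed as in Prandtl's theory. The Triple Deck is the classical
model for this interaction. Its pressure is determined by the displacement of the layer, and this
feedback is the main obstacle to solving the Cauchy problem.

\subsection{Historical overview}

The model goes back to Stewartson, Neiland and Messiter; see the survey~\cite{Smith}. For the Prandtl
equations, analytic solutions were constructed by Cauchy-Kowalevski arguments in~\cite{SC,LCS}, and by
energy methods in~\cite{KV,ZZ,IgV,PZ}. The energy methods use exponentially weighted norms in the
spirit of Foias and Temam~\cite{FT}, with a radius of analyticity whose decay is driven by the
solution, as in the work of Chemin~\cite{Chemin}. Time-dependent Gaussian weights in the normal
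variable appear in~\cite{ZZ,IgV,PZ}.

Local well-posedness of the unsteady Triple Deck in tangentially analytic spaces is due to Iyer and
Vicol~\cite{IV}. Dietert and G\'erard-Varet~\cite{DGV} found shear flows around which the linearized
system is ill-posed below the analytic class. Around concave shear flows, G\'erard-Varet, Iyer and
Maekawa~\cite{GVIM} proved linear well-posedness in the Gevrey class $3/2$. For the steady problem we
refer to~\cite{IM,DWWZ}. The purpose of this paper is to give a simpler proof of the theorem
of~\cite{IV}.

\subsection{The equations}

For $x\in\RR$ and $y>0$ we consider
\begin{subequations}\label{eq:TD}
\begin{align}
&\p_t u+u\p_x u+v\p_y u-\p_y^2u=-\p_x|\p_x|A,\qquad \p_xu+\p_yv=0,\label{eq:TD:a}\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}(u-y)=A(x,t),\qquad \lim_{x\to-\infty}(u-y)=0,
\label{eq:TD:b}
\end{align}
\end{subequations}
with initial datum $u^{(0)}$. The displacement $A$ is an unknown, and the pressure is $|\p_x|A$. Since
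$A$ is a trace of $u-y$, the right side of \eqref{eq:TD:a} is of second order in $x$. Analyticity
compensates for the loss of only one derivative.

\subsection{Functional setting and main result}

\subsubsection{Analytic norms}

Let $f_\xi$ be the Fourier transform of $f$ in $x$, let $\brak{\cdot}=(1+|\cdot|^2)^{1/2}$, and let
$\norm{\cdot}$ be the norm of $L^2(0,\infty)$. Given a weight $\rho=e^{\beta(t)y^2}$, we set
\[
\norm{f}_{\tau,s}^2=\int_\RR\norm{\rho f_\xi}^2e^{2\tau|\xi|}\brak{\xi}^{2s}\ud\xi,\qquad
|A|_{\tau,s}^2=\int_\RR|A_\xi|^2e^{2\tau|\xi|}\brak{\xi}^{2s}\ud\xi .
\]

\begin{definition}\label{def:sol}
Write $u=y+A+U$ and $v=-\int_0^y\p_xu$. We call $u$ an \emph{analytic solution} on $[0,T]$ if
\eqref{eq:TD:a} holds in distributions, $U|_{y=0}=-A$, and for some constants $\beta,\tau>0$
\[
\norm{U}_{\tau,0}+|A|_{\tau,0}\in L^\infty(0,T),\qquad \norm{\p_yU}_{\tau,0}\in L^2(0,T).
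\]
\end{definition}

Such a solution satisfies \eqref{eq:TD:b} for almost every $t$. By \eqref{eq:split} below, $(U,A)$ is
continuous in time as a distribution, so its initial value is well defined.

\subsubsection{The total energy}

The theorem is stated with the unknowns and norms of~\cite{IV}. For $\eps>0$ let
\begin{equation}\label{eq:IVweights}
\beta(t)=\frac{1}{8(1+t/\eps)},\qquad
\theta_\xi(y,t)=1-\exp\Big(-\frac{y^2\brak{\xi}^2}{2(1+t/\eps)}\Big),\qquad
(u-y)_\xi=\theta_\xi A_\xi+\bar w_\xi .
\end{equation}
Fix a smooth nondecreasing function $\chi(y)$ which vanishes for $y\le1$ and equals $1$ for $y\geq 6$.
For $\delta\ge1$ put
\begin{align*}
\norm{(\bar w,A)}_{X_\tau}&=\norm{\bar w}_{\tau,r}+\delta^{-1}\norm{\chi\p_y\bar w}_{\tau,r-1/2}+|A|_{\tau,r},&
\norm{(\bar w,A)}_{Y_\tau}&=\norm{|\p_x|^{1/2}(\bar w,A)}_{X_\tau},\\
\norm{\bar w}_{Z_\tau}&=\norm{\p_y\bar w}_{\tau,r}+\delta^{-1}\norm{\chi\p_y^2\bar w}_{\tau,r-1/2},&
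\norm{\bar w}_{H_\tau}&=\norm{y\bar w}_{\tau,r}+\delta^{-1}\norm{y\chi\p_y\bar w}_{\tau,r-1/2},
\end{align*}
and
\begin{equation}\label{eq:E}
E(T)=\sup_{[0,T]}\norm{(\bar w,A)}_{X_\tau}^2+\int_0^T\Big(\norm{(\bar w,A)}_{Y_\tau}^2
+\frac1{16}\norm{\bar w}_{Z_\tau}^2+\frac1{64\eps}\norm{\bar w}_{H_\tau}^2\Big)\ud t .
\end{equation}

\subsubsection{Main theorem and outline of the proof}

\begin{theorem}[\bf Main Theorem]\label{thm:main}
Let $\tau_0>0$, $r>2$ and $\delta\ge1$. Suppose that
$(u^{(0)}-y)_\xi=\theta_\xi(y,0)A^{(0)}_\xi+\bar w^{(0)}_\xi$, where
\[
E_0:=\norm{(\bar w^{(0)},A^{(0)})}_{X_{10\tau_0}}<\infty .
\]
There is $\eps_0=\eps_0(\tau_0,r,\delta,E_0)>0$, and for each $\eps\in(0,\eps_0]$ a time
$T_*=T_*(\tau_0,r,\delta,E_0,\eps)>0$, such that \eqref{eq:TD} has exactly one analytic solution on
$[0,T_*]$ with datum $u^{(0)}$. With the constant radius $\tau=\tau_0$ in \eqref{eq:E}, it satisfies
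\[
E(T_*)\le 2E_0^2 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{IV} (we refer to the arXiv version). There $\delta$ is a fixed large
constant, $\eps$ is chosen from the datum, and the radius $\tau(t)$ lies in $[\tau_0/2,\tau_0]$; all the
norms increase with $\tau$. The system for $(\bar w,A)$ studied there is \eqref{eq:TD} in the unknowns
\eqref{eq:IVweights}, and its solutions of finite energy are covered by Definition~\ref{def:sol}. The
bound is printed in~\cite{IV} as $2E_0$. As $E$ is quadratic in the solution, $E_0$ has to be squared.
\end{remark}

From~\cite{IV} we take the splitting of \eqref{eq:TD} into a Benjamin-Ono equation for $A$ and a
Prandtl-type equation, the use of a frequency-dependent lift (see also~\cite{GVMV}), and the idea of
shrinking the Gaussian weight quickly in order to limit the loss of radius. The proof in~\cite{IV} is
an a priori estimate which couples three energy inequalities, one of them for the vorticity, and bounds
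ten families of error terms. We replace it by the following three steps, and use none of its estimates.

\emph{An exact cancellation.} To leading order, $A_\xi$ oscillates like $e^{-i\xi|\xi|t}$. The solution
of the heat equation with this boundary value is the classical Stokes layer~\cite{Stokes}
$e^{-i\xi|\xi|t-\sigma y}$, where $\sigma^2=-i\xi|\xi|$. We use it as the lift. The dispersion and the
viscosity then cancel, and no source term has more than one $x$ derivative. Correctors which solve a
resolvent equation play a related role in the linear analysis of~\cite{GVIM}.

\emph{One weight.} Since $v$ grows like $y$, the term $v\p_yU$ costs a power of $y$ as well as an $x$
derivative. We test the equation with the weight $1+|\xi|+y^2$. The source is then measured in a norm
without this weight, where it is bounded by the product of $\brak{y}\p_yU$ and $\p_x(U,A)$. No further
frequency decomposition is needed, and the nonlinearity is never differentiated in $y$.

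\emph{One radius for all iterates.} We add up the energies of the differences of the Picard iterates,
with weights $2^n$, and let this sum drive the radius. The resulting inequality gives boundedness and
convergence together.

The bound on $E$ is then read off from linear estimates for the solution already constructed.

\begin{remark}[Notation]
A symbol $\varphi_\xi(y)$ acts on functions of $x$ by $(\varphi A)_\xi=\varphi_\xi A_\xi$. All our
symbols satisfy $\varphi_{-\xi}=\overline{\varphi_\xi}$, so they preserve real functions. We write
$k=1+|\xi|$. Constants in $\les$ depend only on the Sobolev index and on a positive lower bound
$\beta_*$ for $\beta$, and we always have $\beta\le1/8$ in such estimates.
\end{remark}

\section{The splitting and the Stokes layer}

\subsection{The evolution of $A$ and $U$}

Let $u=y+A+U$, so that $v=-y\p_xA-\p_x\int_0^yU$. Define
\[
\Bc=\p_t+\p_x|\p_x|,\qquad \Lc=\p_t-\p_y^2+y\p_x ,
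\]
and, for two pairs $(U,A)$ and $(\tilde U,\tilde A)$,
\begin{equation}\label{eq:FG}
F_1=-\p_x\!\int_y^\infty\! U,\qquad G_1=\p_x\!\int_0^\infty\! U,\qquad
F_2=-(A+U)\p_x\tilde U-U\p_x\tilde A,\qquad G_2=-A\p_x\tilde A .
\end{equation}
When the two pairs coincide we put $F=F_1+F_2-v\p_yU$ and $G=G_1+G_2$. Since $y\p_xA+v=-G_1-F_1$,
equation \eqref{eq:TD:a} reads $(\Bc A-G)+(\Lc U-F)=0$. The first bracket does not depend on $y$. The
second tends to zero when it is paired with a test function which is translated to $y=+\infty$. So both
vanish, and in the class of Definition~\ref{def:sol} the Triple Deck system is equivalent to
\begin{equation}\label{eq:split}
\Bc A=G,\qquad \Lc U=F,\qquad U|_{y=0}=-A .
\end{equation}

\subsection{Removing the boundary value}

Set
\[
\varphi_\xi(y)=e^{-\sigma y-y^2},\qquad \sigma=\frac{|\xi|-i\xi}{\sqrt2},\qquad f=U+\varphi A ,
\]
so that $f|_{y=0}=0$. We have $\p_y^2\varphi=(\sigma^2+4\sigma y+4y^2-2)\varphi$ and
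$\sigma^2=-i\xi|\xi|$. In $\Lc(\varphi A)$, the term $-\sigma^2\varphi A$ is therefore exactly the
dispersive part of $\varphi\,\Bc A$:
\begin{equation}\label{eq:cancel}
\Lc(\varphi A)=\varphi\,\Bc A+\psi A,\qquad \psi_\xi=(2-4y^2-4\sigma y+i\xi y)\varphi_\xi .
\end{equation}
From $|\varphi_\xi|=e^{-|\xi|y/\sqrt2-y^2}$ we get $|\psi_\xi|\les\brak{y}^2e^{-y^2}$ and
$|\p_y\varphi_\xi|\le(|\xi|+2y)|\varphi_\xi|$. Hence
\begin{equation}\label{eq:phi}
\norm{\brak{y}\rho\varphi_\xi}+\norm{\rho\psi_\xi}\les1,\qquad
\norm{\brak{y}\rho\,\p_y\varphi_\xi}\les k^{1/2}.
\end{equation}

Our unknown is $z=(f,A)$. It determines $U=f-\varphi A$ and $v$, and likewise $\tilde z$ determines
$\tilde U$ and $\tilde v$. By \eqref{eq:cancel}, the system \eqref{eq:split} is equivalent to
\begin{equation}\label{eq:z}
\Lb z:=(\Lc f,\Bc A)=\Kc z+\Qc(z,z),\qquad f|_{y=0}=0,
\end{equation}
with the linear and bilinear maps
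\[
\Kc z=(F_1+\varphi G_1+\psi A,\;G_1),\qquad
\Qc(z,\tilde z)=(F_2-\tilde v\,\p_yU+\varphi G_2,\;G_2).
\]

\section{Energy estimates and the proof of the Main Theorem}

Throughout this section $\rho=e^{\beta(t)y^2}$, where $\beta\in C^1([0,T])$ satisfies
\begin{equation}\label{eq:beta}
0<\beta_*\le\beta\le\tfrac18,\qquad \dot\beta\le-\mu,\qquad \mu\ge8 .
\end{equation}
In particular $T\le1$. Let
\[
m=k+y^2,\qquad a_\xi^2=\norm{m^{1/2}\rho f_\xi}^2+k|A_\xi|^2,\qquad
\mathrm{d}\nu_\tau=e^{2\tau k}\brak{\xi}^{2r}\ud\xi .
\]
We measure $z=(f,A)$ by
\[
\Xc_\tau(z)^2=\int a_\xi^2\ud\nu_\tau,\qquad \Yc_\tau(z)^2=\int k\,a_\xi^2\ud\nu_\tau,\qquad
\Dc_\tau(z)^2=\int\big(a_\xi^2+\norm{\brak{y}\rho\,\p_yf_\xi}^2\big)\ud\nu_\tau ,
\]
and a source $R=(R^1,R^2)$ by $\pn{R}_\tau^2=\int q_\xi^2\ud\nu_\tau$, where
$q_\xi^2=\norm{\rho R^1_\xi}^2+|R^2_\xi|^2$. These norms increase with $\tau$, and any power of $k$ can
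be absorbed by a strict increase of $\tau$.

\subsection{Energy inequality for the linear system}

We use the following theorem of J.-L.~Lions~\cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be
separable Hilbert spaces, with $V$ dense in $H$. Let $\mathfrak a(t)$ be a measurable, uniformly bounded
family of sesquilinear forms on $V$, such that
$\Re\mathfrak a(t;h,h)\ge c\norm{h}_V^2-C\norm{h}_H^2$ with $c>0$. Then the equation
$\p_th+\mathfrak a(t;h,\cdot)=S\in L^2_tV'$ with $h(0)\in H$ has a unique solution in $L^2_tV$. This
solution lies in $C_tH$, and $\frac{d}{dt}\norm{h}_H^2=2\Re\brak{\p_th,h}$. We take $H=L^2(0,\infty)$
and $V=\{h\in H^1_0: yh\in L^2\}$.

\begin{lemma}\label{lem:mode}
Fix $\xi$, so that $\Lc=\p_t-\p_y^2+i\xi y$, and let $W=\rho$ or $W=m^{1/2}\rho$. If
$\rho S\in L^2_{t,y}$ and $W(0)f_0\in L^2$, then $\Lc f=S$, $f(0)=f_0$ has a unique solution with
$Wf\in L^2_tV$. It satisfies $Wf\in C_tL^2$ and
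\begin{equation}\label{eq:mode}
\frac{d}{dt}\norm{Wf}^2+\norm{W\p_yf}^2+\mu\norm{yWf}^2\le2\int_0^\infty W^2|S||f|\ud y .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=Wf$ and $\ell=\p_yW/W$, so that $0\le\ell\le\frac54y$. The equation for $h$ has the source
$WS\in L^2_tV'$ and the form
\[
\mathfrak a(t;h,g)=\int_0^\infty(\p_yh-\ell h)(\p_y\bar g+\ell\bar g)+(i\xi y-\dot\beta y^2)h\bar g\ud y .
\]
This form is bounded on $V$, and
$\Re\mathfrak a(t;h,h)\ge\norm{\p_yh}^2-\norm{\ell h}^2+\mu\norm{yh}^2$. So Lions' theorem applies. Its
energy identity gives \eqref{eq:mode}, because
$\norm{W\p_yf}^2\le2\norm{\p_yh}^2+2\norm{\ell h}^2$ and $4\ell^2\le\mu y^2$.
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose that $\Xc_\tau(z_0)<\infty$ and $\pn{R}_\tau\in L^2(0,T)$ for all $\tau<\bar\tau$. Then
$\Lb z=R$, $z(0)=z_0$ has a unique solution with $m^{1/2}\rho f_\xi\in L^2_tV$ for almost every $\xi$.
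For all $\tau<\bar\tau$ we have $\Xc_\tau(z)\in L^\infty(0,T)$ and $\Dc_\tau(z)\in L^2(0,T)$. For every
absolutely continuous function $\tau\colon[0,T]\to(-\infty,\bar\tau)$,
\begin{equation}\label{eq:linear}
\frac{d}{dt}\Xc_\tau(z)^2+\Dc_\tau(z)^2\le2(\dot\tau+\mu)\,\Yc_\tau(z)^2+\frac2\mu\pn{R}_\tau^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $A_\xi$ is an ODE, and $\frac{d}{dt}|A_\xi|^2\le2|R^2_\xi||A_\xi|$ since $i\xi|\xi|$ is
imaginary. We solve for $f_\xi$ by Lemma~\ref{lem:mode} with $W=m^{1/2}\rho$. (The same construction
works in $L^2$ of any bounded set of frequencies, so the solution is measurable in $\xi$.) The right side
of \eqref{eq:mode} is at most
\[
2k\norm{\rho R^1_\xi}\norm{\rho f_\xi}+\mu^{-1}\norm{\rho R^1_\xi}^2+\mu\norm{y^2\rho f_\xi}^2 ,
\]
and the last term is absorbed on the left. Since $m\ge k$ and $m\ge\brak{y}^2$, we obtain
\[
\frac{d}{dt}a_\xi^2+\norm{\brak{y}\rho\,\p_yf_\xi}^2\le2k^{1/2}a_\xi q_\xi+\mu^{-1}q_\xi^2 .
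\]
The right side is at most $a_\xi^2+2kq_\xi^2$, so Gr\"onwall's inequality gives the claims on $\Xc_\tau$
and $\Dc_\tau$. It is also at most $\mu ka_\xi^2+2\mu^{-1}q_\xi^2$. Adding $a_\xi^2\le\mu ka_\xi^2$ and
integrating against $\mathrm{d}\nu_{\tau(t)}$ gives \eqref{eq:linear}.
\end{proof}

\subsection{Energy inequality for the normal derivative}

The next estimate plays no role in existence or uniqueness. It serves only to bound the terms in $E$
which contain $\chi$.

\begin{lemma}\label{lem:dy}
Fix $\xi$, let $\Lc w=S$, and put $g=\p_yw$. Suppose that $\brak{y}\rho w$, $\brak{y}\rho g$ and $\rho S$
belong to $L^2_{t,y}$, and that $\rho w$ and $\chi\rho g$ belong to $L^2$ at $t=0$. Then, in the sense of
integration from $0$ to any $t$,
\begin{equation}\label{eq:dy}
\frac{d}{dt}\norm{\chi\rho g}^2+\norm{\chi\rho\,\p_yg}^2+\big(2\mu-\tfrac32\big)\norm{y\chi\rho g}^2
\le24\norm{\chi'\rho g}^2+3\norm{\chi\rho S}^2+2|\xi|\norm{\rho w}\norm{\chi\rho g}.
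\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\chi$ is replaced by a smooth function with compact support in $[1,\infty)$. Then
$\chi w$ solves the heat equation with $L^2_{t,y}$ source and $H^1_0$ datum, so it lies in
$L^2_tH^2\cap H^1_tL^2$, and we may test the equation with $-\p_y(\chi^2\rho^2\bar g)$. Write
\[
c=\norm{\chi\rho\,\p_yg},\qquad p=\norm{\chi\rho S},\qquad
b=2\norm{\chi'\rho g}+\tfrac12\norm{y\chi\rho g}.
\]
Since $\p_y(\chi^2\rho^2)=\chi\rho^2(2\chi'+4\beta y\chi)$, taking real parts gives
\[
\frac{d}{dt}\norm{\chi\rho g}^2+2c^2+2\mu\norm{y\chi\rho g}^2
\le2(cb+pc+pb)+2|\xi|\norm{\rho w}\norm{\chi\rho g}.
\]
Now \eqref{eq:dy} follows from $2(cb+pc+pb)\le c^2+3b^2+3p^2$ and
$b^2\le8\norm{\chi'\rho g}^2+\frac12\norm{y\chi\rho g}^2$. For the original $\chi$, apply this to
$\chi(y)\omega(y/n)$, where $\omega$ is a cutoff equal to $1$ near $0$, and let $n\to\infty$.
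\end{proof}

\subsection{Nonlinear estimates}

\begin{lemma}[\bf Product estimates]\label{lem:main}
Let $s>1/2$, $\tau\ge0$ and $U|_{y=0}=-A$. Put
$\tilde\Lambda=\norm{\p_x\tilde U}_{\tau,s}+|\p_x\tilde A|_{\tau,s}$. The terms in \eqref{eq:FG}, and any
function $g(x,y)$, satisfy
\begin{subequations}\label{eq:prod}
\begin{align}
\norm{F_1}_{\tau,s}+|G_1|_{\tau,s}&\les\norm{\p_xU}_{\tau,s},\label{eq:prod:a}\\
\norm{F_2}_{\tau,s}+|G_2|_{\tau,s}&\les\norm{U}_{\tau,s}^{1/2}\norm{\p_yU}_{\tau,s}^{1/2}\,\tilde\Lambda,
\label{eq:prod:b}\\
\norm{\tilde v g}_{\tau,s}&\les\norm{\brak{y}g}_{\tau,s}\,\tilde\Lambda.\label{eq:prod:c}
\end{align}
\end{subequations}
Consequently,
\begin{equation}\label{eq:KQ}
\pn{\Kc z}_\tau\les\Yc_\tau(z),\qquad \pn{\Qc(z,\tilde z)}_\tau\les\Dc_\tau(z)\,\Yc_\tau(\tilde z).
\end{equation}
\end{lemma}

We prove this in Section~\ref{sec:lemma}, and first show how it gives the theorem.

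\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:exist}
There is $C_0=C_0(r,\beta_*)$ with the following property. Let $0<\tau_2<\tau_1<\bar\tau$, suppose that
$\Xc_{\bar\tau}(z_0)<\infty$, and put $M=\Xc_{\tau_1}(z_0)$. If
\begin{equation}\label{eq:small}
C_0\big(\mu T+M^2/\mu\big)\le\tau_1-\tau_2,
\end{equation}
then \eqref{eq:z} has a solution on $[0,T]$ with datum $z_0$, for which $\Xc_{\tau_2}(z)\le4M$ and
$\int_0^T\Dc_{\tau_2}(z)^2\ud t\le16M^2$.
\end{proposition}

\begin{proof}
Let $z^{-1}=0$, and for $n\ge0$ solve
\[
\Lb z^n=\Kc z^{n-1}+\Qc(z^{n-1},z^{n-1}),\qquad z^n(0)=z_0 .
\]
By Lemma~\ref{lem:linear}, \eqref{eq:KQ} and induction, every iterate exists on $[0,T]$, with
$\Xc_\tau(z^n)\in L^\infty$ and $\Dc_\tau(z^n)\in L^2$ for all $\tau<\bar\tau$. The differences
$\zeta^n=z^n-z^{n-1}$ satisfy $\Lb\zeta^0=0$, $\zeta^0(0)=z_0$, and
\[
\Lb\zeta^{n+1}=\Kc\zeta^n+\Qc(z^n,\zeta^n)+\Qc(\zeta^n,z^{n-1}),\qquad\zeta^{n+1}(0)=0 .
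\]
Fix $N$. Let $\mathbf X(t,\tau)^2=\sum_{n=0}^N2^n\Xc_\tau(\zeta^n)^2$, and define $\mathbf Y$ and
$\mathbf D$ in the same way. By the Cauchy-Schwarz inequality, $\Dc_\tau(z^n)\le\sqrt2\,\mathbf D$ and
$\Yc_\tau(z^n)\le\sqrt2\,\mathbf Y$ for $n\le N$. Thus \eqref{eq:KQ} yields
\[
\sum_{n=0}^N2^n\pn{\Lb\zeta^n}_\tau^2\les(1+\mathbf D^2)\,\mathbf Y^2\qquad\text{for }\tau\ge0 .
\]
Summing \eqref{eq:linear} we obtain, with $C_0$ independent of $N$ and as long as $\tau(t)\ge0$,
\begin{equation}\label{eq:master}
\frac{d}{dt}\mathbf X^2+\mathbf D^2\le2\Big[\dot\tau+C_0\big(\mu+\mu^{-1}\mathbf D^2\big)\Big]\mathbf Y^2 .
\end{equation}

We choose the radius so that the bracket vanishes:
\[
\dot\tau=-C_0\big(\mu+\mu^{-1}\mathbf D(t,\tau)^2\big),\qquad\tau(0)=\tau_1 .
\]
For $\tau\le\tau_1$, the function $\mathbf D(t,\tau)^2$ is measurable in $t$, continuous in $\tau$, and
bounded by $\mathbf D(t,\tau_1)^2\in L^1(0,T)$. By Carath\'eodory's existence theorem, this scalar ODE
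has an absolutely continuous solution on $[0,T]$. As long as $\tau\ge0$, \eqref{eq:master} gives
$\mathbf X^2+\int_0^t\mathbf D^2\le M^2$, and hence
\[
\tau(t)\ge\tau_1-C_0\big(\mu t+M^2/\mu\big)\ge\tau_2>0 .
\]
By continuity these bounds hold on all of $[0,T]$. Since $N$ is arbitrary, we conclude that
\[
\sup_{[0,T]}\Xc_{\tau_2}(\zeta^n)^2\le2^{-n}M^2,\qquad
\int_0^T\Dc_{\tau_2}(\zeta^n)^2\ud t\le2^{-n}M^2\qquad\text{for all }n\ge0 .
\]
So $z^n$ converges in both norms to a limit $z$ with the stated bounds. By \eqref{eq:KQ} at $\tau=0$, the
sources converge in $L^2_t$. Therefore $z$ solves \eqref{eq:z} with datum $z_0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Two analytic solutions on $[0,T]$ with the same datum coincide.
\end{proposition}

\begin{proof}
Let $z$ and $\tilde z$ correspond to solutions which satisfy Definition~\ref{def:sol} with constants
$2\beta_0\le1/4$ and $2\tau_1$. With the weight $e^{\beta_0y^2}$, the function $d(t)=\Dc_{\tau_1}(z)$
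lies in $L^2(0,T)$, and $\Yc_{\tau_1}(\tilde z)\le M$ for some constant $M$. Suppose that
$\zeta=z-\tilde z$ vanishes at time $t_0$. On $[t_0,t_0+h]$ we take $\beta=\beta_0-\mu(t-t_0)$, with
$h\le\beta_0/(2\mu)$ and $\beta_*=\beta_0/2$. We have
$\Lb\zeta=\Kc\zeta+\Qc(z,\zeta)+\Qc(\zeta,\tilde z)$, and $\zeta$ is the solution given by
Lemma~\ref{lem:linear}, because $\beta<2\beta_0$. For $0\le\tau(t)\le\tau_1$, \eqref{eq:linear} and
\eqref{eq:KQ} give
\[
\frac{d}{dt}\Xc_\tau(\zeta)^2+\Dc_\tau(\zeta)^2
\le2\Big[\dot\tau+C_1\big(\mu+\mu^{-1}d^2\big)\Big]\Yc_\tau(\zeta)^2+C_1\mu^{-1}M^2\Dc_\tau(\zeta)^2 ,
\]
where $C_1=C_1(r,\beta_0)$. Take $\mu=8+C_1M^2$, and let $\tau$ start from $\tau_1$ and make the bracket
vanish. Since $d^2$ is integrable, $\tau\ge0$ on $[t_0,t_0+h]$ for some $h>0$ independent of $t_0$. Then
$\zeta=0$ on this interval, and finitely many steps cover $[0,T]$.
\end{proof}

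\begin{remark}
Taking $\beta=\beta_0-\mu t$ with $\beta_0$ small, $\mu$ large and $T$ small, we obtain a unique local
solution whenever $\norm{U(0)}_{\tau,0}+|A(0)|_{\tau,0}<\infty$ for some $\beta,\tau>0$. Thus any
Gaussian rate will do, and no $y$ derivative of the datum is needed.
\end{remark}

\subsection{Proof of the Main Theorem}

Uniqueness is Proposition~\ref{prop:unique}, and we may assume $E_0>0$. Let $\beta$ be as in
\eqref{eq:IVweights}, with $\eps\le1/128$ and $T\le\eps/4$. Then \eqref{eq:beta} holds with
$\beta_*=1/10$ and $\mu=1/(16\eps)$. Below, $C$ depends only on $\tau_0,r,\delta$ and $\chi$, while $K$
may also depend on $\eps$ and $E_0$. Neither depends on $T$. Put $\Theta=1-\theta$, so that
$\bar w=U+\Theta A$. Differentiating the Gaussian $\Theta$ gives
\begin{equation}\label{eq:Theta}
0\le\Theta_\xi\le e^{-y^2/4},\qquad
|\p_y\Theta_\xi|+|\p_y^2\Theta_\xi|+\eps|\p_t\Theta_\xi|\le Ck^2e^{-y^2/4}.
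\end{equation}

\medskip\noindent\emph{Step 1: existence.}
The Hardy inequality \eqref{eq:Hardy} below, applied to $\p_y(\chi\bar w^{(0)})$, gives
$\norm{y\bar w^{(0)}}_{10\tau_0,r-1/2}\le CE_0$. The datum of $f$ is
$\bar w^{(0)}+(\varphi-\Theta)A^{(0)}$, so $\Xc_{6\tau_0}(z_0)\le CE_0$. We apply
Proposition~\ref{prop:exist} with $(\tau_2,\tau_1,\bar\tau)=(4\tau_0,5\tau_0,6\tau_0)$. Condition
\eqref{eq:small} holds if first $\eps$ and then $T$ are small. This gives an analytic solution.

From now on all norms are taken at the radius $2\tau_0$, which we omit, and $g=\p_y\bar w$. By
Proposition~\ref{prop:exist}, \eqref{eq:phi} and \eqref{eq:Theta}, for $s\le r+4$ we have
\begin{equation}\label{eq:known}
\sup_{[0,T]}\big(\norm{\brak{y}U}_s+\norm{\brak{y}\bar w}_s+|A|_s\big)\le CE_0,\qquad
\int_0^T\big(\norm{\brak{y}\p_yU}_s^2+\norm{\brak{y}g}_s^2\big)\ud t\le CE_0^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the equation for $\bar w$.}
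By \eqref{eq:split} we have $\Lc\bar w=\Rc-vg$, where
\[
\Rc=F_1+F_2+v\,\p_y(\Theta A)+\Theta\big(G-\p_x|\p_x|A\big)+(\Lc\Theta)A .
\]
The bounds \eqref{eq:prod}, \eqref{eq:Theta} and \eqref{eq:known} show that
$\norm{\Rc}_r+|G|_r\le K(1+\norm{\p_yU}_r^{1/2})$. Using \eqref{eq:prod:c} once more, and $y\ge1$ on the
support of $\chi$, we get
\begin{equation}\label{eq:source}
\int_0^T\!\big(\norm{\Rc}_r^2+|G|_r^2\big)\ud t\le K\sqrt T,\qquad
\int_0^T\!\norm{vg}_r^2\ud t\le K,\qquad
\norm{\chi vg}_{r-1/2}\le CE_0\norm{y\chi g}_{r-1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: the bound on $E$.}
The equation for $A$, and Lemma~\ref{lem:mode} with $W=\rho$, give for $t\le T$
\begin{gather}
|A(t)|_r^2\le|A^{(0)}|_r^2+K\sqrt T,\label{eq:final:A}\\
\norm{\bar w(t)}_r^2+\int_0^t\big(\norm{g}_r^2+\mu\norm{y\bar w}_r^2\big)
\le\norm{\bar w^{(0)}}_r^2+K\sqrt T.\label{eq:final:w}
\end{gather}
Next let $s=r-1/2$, and integrate \eqref{eq:dy} against $e^{4\tau_0|\xi|}\brak{\xi}^{2s}\ud\xi$. Since
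$\chi\ge0$, Taylor's formula gives the classical bound
$(\chi')^2\le2\norm{\chi''}_{L^\infty}\chi\le Cy\chi$. Hence
$\norm{\chi'g}_s^2\le C\norm{g}_s\norm{y\chi g}_s$. By \eqref{eq:known}, \eqref{eq:source} and Young's
inequality, the right side of \eqref{eq:dy} contributes at most
\[
\big(\tfrac\mu2+CE_0^2\big)\norm{y\chi g}_s^2+C\mu^{-1}\norm{g}_s^2+6\norm{\Rc}_s^2+K\norm{g}_s .
\]
We take $\eps$ so small that $\frac32+CE_0^2\le\frac\mu2$, and absorb the first term. This leaves
\begin{equation}\label{eq:final:g}
\norm{\chi g(t)}_s^2+\int_0^t\big(\norm{\chi\p_yg}_s^2+\mu\norm{y\chi g}_s^2\big)
\le\norm{\chi g(0)}_s^2+C\eps E_0^2+K\sqrt T .
\end{equation}

Let $\kappa=C\eps E_0^2+K\sqrt T$ bound the error in each of \eqref{eq:final:A}--\eqref{eq:final:g}.
Taking square roots and adding, we find $\norm{(\bar w,A)}_{X_{2\tau_0}}\le E_0+3\sqrt\kappa$ on $[0,T]$.
The $Y_{\tau_0}$ norm is at most $C$ times the $X_{2\tau_0}$ norm. Since $1/(64\eps)=\mu/4$, the $Z$ and
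$H$ terms in \eqref{eq:E} add up to at most one half of the integral in \eqref{eq:final:w} plus
$\delta^{-2}/2$ times the integral in \eqref{eq:final:g}. Therefore
\[
E(T)\le(1+CT)\big(E_0+3\sqrt\kappa\big)^2+\tfrac12E_0^2+\kappa .
\]
Choose $\eps_0$, and then $T=T_*$, so small that in addition $\kappa\le10^{-3}E_0^2$ and $CT\le1/10$.
Then $E(T_*)\le2E_0^2$. \qed

\section{Proof of the product estimates}\label{sec:lemma}

\subsection{Properties of the weight}

For functions of $y$ we have $\norm{g}_{L^1}\les\norm{\rho g}$, and the Hardy inequality
\begin{equation}\label{eq:Hardy}
\Big\|\brak{y}\rho\int_y^\infty g\Big\|\les\norm{\rho g}.
\end{equation}
Indeed, the operator acting on $\rho g$ has the kernel $\brak{y}e^{-\beta(y'^2-y^2)}$ for $y'>y$. With
$d=y'-y$, this kernel is at most $\brak{Y}e^{-\beta_*d(d+Y)/2}$, both for $Y=y$ and for $Y=y'$. The
integral of this bound over $d>0$ is bounded uniformly in $Y\ge0$, so Schur's test gives
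\eqref{eq:Hardy}. In particular $\norm{\rho g}\les\norm{\rho\,\p_yg}$ when both sides are finite.
Together with $\norm{g}_{L^\infty}^2\le2\norm{g}\norm{\p_yg}$, this yields
\begin{equation}\label{eq:Agmon}
\norm{g}_{L^\infty}+\norm{\rho g}\les\norm{\rho g}^{1/2}\norm{\rho\,\p_yg}^{1/2}.
\end{equation}

\subsection{The source terms}

Estimate \eqref{eq:prod:a} follows, frequency by frequency, from \eqref{eq:Hardy} and the $L^1$ bound.
For the products, set
\[
\lambda_\xi=|\xi|\big(\norm{\rho\tilde U_\xi}+|\tilde A_\xi|\big),\qquad
\alpha_\xi=\norm{\rho U_\xi}^{1/2}\norm{\rho\,\p_yU_\xi}^{1/2},\qquad
\gamma_\xi=\norm{\brak{y}\rho g_\xi}.
\]
We have $|A_\xi|=|U_\xi(0)|\le\norm{U_\xi}_{L^\infty}$ and
$|\tilde v_\xi(y)|\le|\xi|(y|\tilde A_\xi|+\norm{\tilde U_\xi}_{L^1})\les\brak{y}\lambda_\xi$. With
\eqref{eq:Agmon}, this gives
\[
\norm{\rho(F_2)_\xi}+|(G_2)_\xi|\les(\alpha*\lambda)_\xi,\qquad
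\norm{\rho(\tilde vg)_\xi}\les(\gamma*\lambda)_\xi ,
\]
where $*$ denotes convolution in $\xi$. For $s>1/2$ and $\tau\ge0$, the space
$L^2(e^{2\tau|\xi|}\brak{\xi}^{2s}\ud\xi)$ is an algebra under convolution, since $H^s(\RR)$ is an algebra
and $e^{\tau|\xi|}\le e^{\tau|\eta|}e^{\tau|\xi-\eta|}$. In this space the norms of $\lambda$, $\alpha$
and $\gamma$ are at most $\tilde\Lambda$, $\norm{U}_{\tau,s}^{1/2}\norm{\p_yU}_{\tau,s}^{1/2}$ and
$\norm{\brak{y}g}_{\tau,s}$ respectively. This proves \eqref{eq:prod:b} and \eqref{eq:prod:c}.

Finally, $U=f-\varphi A$, so \eqref{eq:phi} and $m\ge k$ give
\[
e^\tau\big(\norm{U}_{\tau,r}+\norm{\brak{y}\p_yU}_{\tau,r}\big)\les\Dc_\tau(z),\qquad
e^\tau\big(\norm{\p_xU}_{\tau,r}+|\p_xA|_{\tau,r}+|A|_{\tau,r}\big)\les\Yc_\tau(z).
\]
By \eqref{eq:phi} again, $\varphi$ and $\psi$ are bounded from $|\cdot|_{\tau,r}$ to
$\norm{\cdot}_{\tau,r}$. Hence \eqref{eq:KQ} follows from \eqref{eq:prod} with $s=r$ and $g=\p_yU$,
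because $e^\tau\le e^{2\tau}$. \qed

\end{document}
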